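\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[allcolors=blue,colorlinks]{hyperref}

\newcommand{\XX}{\mathbb{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\LF}[2]{\langle #1,#2\rangle}
\newcommand{\pe}[1]{{#1}^{\perp_1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\D}{D}

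\newtheorem*{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem*{definit}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Large tilting sheaves over tubular curves]{Large tilting sheaves
  over tubular curves:\\ a direct proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14A22, 18E40, Secondary: 16G70}
\keywords{tubular curve, tilting sheaf, slope, finite type, torsion pair}

\begin{abstract}
  Let $\XX$ be a noncommutative curve of tubular type over an arbitrary
  field. Angeleri H\"ugel and Kussin proved that each large tilting
  sheaf over $\XX$ has a slope, and they classified the tilting sheaves
  of each slope. We give a short proof of their theorem. The slope is
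  obtained from an estimate for the Euler form, and finite type by
  solving a triangular system of equations. We use neither the domestic
  case, nor perpendicular calculus, nor the finite type theorem for
  tilting modules.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The indecomposable coherent sheaves over a tubular curve $\XX$ are
arranged in tubular families $\bt_\alpha$, one for each slope
$\alpha\in\QQ\cup\{\infty\}$. Reiten and Ringel \cite{RR} showed, in
the language of modules, that the notion of slope extends to large
objects if irrational values are admitted. This extended slope governs
the tilting theory of $\Qcoh\XX$.

\begin{definit}
  A sheaf $T\in\Qcoh\XX$ is \emph{tilting} if the class $\Gen T$ of
  quotients of direct sums of copies of $T$ equals
  $\pe{T}=\{X\mid\Ext^1(T,X)=0\}$. Tilting sheaves generating the same
  class are \emph{equivalent}, and $T$ is \emph{large} if its
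  equivalence class contains no coherent sheaf.
\end{definit}

Our purpose is a simple proof of the following result of Angeleri
H\"ugel and Kussin \cite[Thm.~5]{AK1}.

\begin{maintheorem}{\rm[Theorem~\ref{thm:main}]}
  Over a tubular curve, each large tilting sheaf has a unique slope
  $w\in\RR\cup\{\infty\}$. For irrational $w$, the tilting sheaves of
  slope $w$ form a single equivalence class. For
  $w\in\QQ\cup\{\infty\}$, their equivalence classes correspond
  bijectively to the pairs $(B,V)$, where $B$ is a branch sheaf of slope
  $w$ and $V$ is a set of tubes of slope $w$. Here $B$ records the
  coherent summands, and $V$ the tubes which contribute Pr\"ufer
  summands.
\end{maintheorem}

The proof in \cite{AK1} develops a structure theory for torsion sheaves
and classifies the tilting sheaves with large torsion part. It then
treats domestic curves with the help of \cite{AS}, and applies that case
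to perpendicular categories. Finite type is imported from the theorem of
Bazzoni and Herbera \cite{BH}, which rests on \cite{BET}. The slope is
found last, by approximation with auxiliary tilting sheaves of rational
slope. The second proof, in \cite{AK2}, works with modules and universal
localization, and it also depends on \cite{BH}.

We proceed in the opposite order and work with the torsion pair in
$\coh\XX$ defined by $T$. There are three steps.
\begin{enumerate}
\item[(i)] The Cauchy--Schwarz inequality for the Euler form shows that
  a large tilting sheaf has a slope (Section~\ref{sec:slope}). No
  classification result is needed for this.
\item[(ii)] A tilting sheaf with a slope is determined by its torsion
  pair, by a short matrix argument (Section~\ref{sec:finite}).
\item[(iii)] It remains to list the torsion pairs in a single tube
  (Section~\ref{sec:tube}).
\end{enumerate}

The simplification lies in (i) and (ii), and both have precursors. The
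estimate in (i) is related to the observation of Harland and Prest
\cite[Sec.~4]{HP} that the dimension vectors of indecomposables over a
tubular algebra stay within bounded distance of the radical. In (ii),
the idea of extending a diagonal map comes from \cite{BH}; see also
\cite{SS}. We combine it with a well-ordering of the kind used for
colouring numbers of graphs \cite{EH}, suggested by the countable
closure argument in Griffith's solution of Baer's problem \cite{Gr}.
This makes both the reduction to countable type and the Mittag-Leffler
conditions unnecessary. The existence of the tilting sheaves is shown,
essentially as in \cite{AK1}, by the construction of Eklof and Trlifaj
\cite{ET}. Step (iii) is a version of a result of Baur, Buan and Marsh
\cite{BBM}, which we prove using a periodic form of the bracketing
functions of \cite{HT}. Related classifications are due to Sun
\cite{Sun} for torsion pairs over algebraically closed fields, and to
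Kussin and Laking \cite{KL} for cotilting sheaves.

The background we quote is stated in Section~\ref{sec:prelim}. No result
of \cite{AK1} or \cite{AK2} is used.

\section{Tubular curves}\label{sec:prelim}

\emph{In the whole paper $\XX$ is a noncommutative curve of genus zero
  and of tubular type over a field $k$, and $\Hh=\coh\XX$.} General
references for this section are \cite{LP}, \cite[Ch.~0 and~8]{Ku1} and
\cite{Ku2}. We write $\Add$ (resp.\ $\add$) for the closure under
arbitrary (resp.\ finite) direct sums and direct summands.

\subsection*{Quasicoherent sheaves}
The Grothendieck category $\Qcoh\XX$ is locally noetherian, with $\Hh$
as its Hom-finite subcategory of noetherian objects. For $E\in\Hh$ the
functors $\Hom(E,-)$ and $\Ext^1(E,-)$ preserve direct limits. The
category is hereditary, so the condition $\Ext^1(X,Y)=0$ passes to
subobjects of $X$ and to quotients of $Y$. With $\D=\Hom_k(-,k)$ and the
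Auslander--Reiten translation $\tau$, Serre duality
(cf.~\cite[Thm.~4.4]{Kr}) reads
\[
  \D\Ext^1(E,Y)\simeq\Hom(Y,\tau E),\qquad
  \Ext^1(Y,\tau E)\simeq\D\Hom(E,Y)
\]
for $E\in\Hh$ and arbitrary $Y$. We need three further general facts.
\begin{enumerate}
\item[(F1)] (Eklof's lemma, \cite[Prop.~2.12]{SaS}.) If $X$ is the union
  of a chain $0=X_0\subseteq X_1\subseteq\cdots$ and
  $\Ext^1(X_{n+1}/X_n,Y)=0$ for all $n$, then $\Ext^1(X,Y)=0$.
\item[(F2)] By Hom-finiteness, each $Z\in\Hh$ is $\Sigma$-pure-injective
  \cite[(3.5)]{CB}: a pure subsheaf $U\subseteq Y$ with $U\in\Add Z$ is
  a direct summand. Here \emph{pure} means that all morphisms from
  coherent sheaves to $Y/U$ lift to $Y$.
\item[(F3)] (Happel--Ringel, \cite[Sec.~4]{HR}.) A coherent sheaf
  without self-extensions has at most $\operatorname{rank}K_0(\Hh)<\infty$
  non-isomorphic indecomposable summands.
\end{enumerate}

\subsection*{Slope and tubes}
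Rank and degree are $\tau$-invariant linear forms $K_0(\Hh)\to\ZZ$. The
kernel of the rank is spanned by the classes of the simple sheaves, and
these have positive degree. Each indecomposable $E\in\Hh$ is semistable
for the slope $\mu(E)=\deg E/\rk E\in\widehat\QQ=\QQ\cup\{\infty\}$.
Hence $\Hom(F,E)=0=\Ext^1(E,F)$ for indecomposables with
$\mu(E)<\mu(F)$. For $w\in\widehat\RR=\RR\cup\{\infty\}$ we denote by
$\bp_w$, $\bt_w$, $\bq_w$ the classes of indecomposable coherent sheaves
of slope $<w$, $=w$, $>w$, respectively. A quasicoherent sheaf $Y$
\emph{has slope $w$} if
\[
  \Hom(\bq_w,Y)=0=\Ext^1(\bp_w,Y).
\]
The second condition is equivalent to $\Hom(Y,\bp_w)=0$. A sheaf $Y$ of
slope $w$ is called \emph{torsionfree} if also $\Hom(\bt_w,Y)=0$.

Let $w\in\widehat\QQ$. Then $\add\bt_w$ is an exact abelian subcategory
of $\Hh$ closed under extensions. It is the category of finite length
sheaves over a tubular curve $\XX_w$ such that $\coh\XX_w$ contains
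$\add(\bp_w\cup\bt_w)$ as a full subcategory \cite[Prop.~8.1.6]{Ku1}.
Thus $\add\bt_w=\coprod_{x\in\XX_w}\Uu_x$ is a coproduct of infinitely
many uniserial categories, the \emph{tubes}. Length, socle and
composition factors of objects of $\bt_w$ refer to this category. The
simple objects of a tube form one $\tau$-orbit, whose finite cardinality
$p$ is the \emph{rank} of the tube. Almost all tubes in $\bt_w$ have
rank one. The indecomposables $S[n]$ with socle $S$ and length $n\geq1$
form the \emph{ray} of $S$, and their union is the \emph{Pr\"ufer sheaf}
$S[\infty]$. The object $S[n]$ is \emph{exceptional} if $n<p$, and then
its endomorphism ring is a skew field. There are only finitely many
exceptional sheaves of each slope.

\subsection*{The Euler form}
Put $\LF EF=\dim_k\Hom(E,F)-\dim_k\Ext^1(E,F)$, and let $\bar p$ be the
least common multiple of the weights of $\XX$. The Riemann--Roch formula
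says that, for a constant $c>0$,
\begin{equation}\label{eq:RR}
  \sum_{j=0}^{\bar p-1}\LF{\tau^jE}{F}=c\,\Delta(E,F),\quad
  \text{where }\Delta(E,F)=\rk E\deg F-\deg E\rk F.
\end{equation}

\subsection*{Branch sheaves}
Number the simple objects of a tube of rank $p$ as $S_a$ $(a\in\ZZ)$,
with $\tau S_a=S_{a-1}$ and $S_{a+p}=S_a$, and write $[a,b)=S_a[b-a]$.
Let $R\subseteq\ZZ$ be non-empty with $R+p=R$. For $r\in R$ with
successor $r'$ in $R$, the \emph{wing} $\Ww_r$ is the additive closure
of the subquotients of its \emph{root} $[r,r'-1)$; it is zero if
$r'=r+1$. In this way one obtains all families of pairwise non-adjacent
wings. A wing is the module category of a linearly oriented quiver of
type $\mathbb A$ over a skew field, and its indecomposable projectives
are the non-zero subobjects of the root. Call an object $E$ of a class
$\sS$ \emph{Ext-injective} if $\Ext^1(\sS,E)=0$. Classical tilting
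theory \cite{Sm} gives:
\begin{enumerate}
\item[(F4)] Taking Ext-injectives is a bijection from the torsionfree
  classes in a wing which contain the root to the basic tilting objects
  of the wing.
\end{enumerate}
A \emph{branch object} in the tube is a direct sum of basic tilting
objects of the $\Ww_r$, one for each $r\in R$ modulo $p$, for some $R$.
It determines $R$, since $a\in R$ if and only if $\tau S_a$ is not among
its composition factors. A \emph{branch sheaf} $B$ of slope $w$ is a
direct sum of branch objects, one for each $\Uu_x$, $x\in\XX_w$; almost
all of them are zero. We let $\Rr_x(B)$ be the set of simple objects
$S\in\Uu_x$ such that $\tau S$ is not a composition factor of $B$.

\subsection*{Tilting sheaves}
There is a tilting bundle over $\XX$, and the inverse of the tubular
shift at a point of weight one lowers all finite slopes by a fixed
amount. Hence:
\begin{enumerate}
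\item[(F5)] For each $w\in\widehat\RR$ there is a tilting sheaf
  $G\in\add\bp_w$.
\end{enumerate}
The following properties are standard.

\begin{lemma}\label{lem:basic}
  Let $T$ be a tilting sheaf.
  \begin{enumerate}
  \item Each $X\in\pe T$ is a quotient of some $T^{(J)}$ with kernel in
    $\pe T$. Moreover, $\Add T$ consists of the $X\in\pe T$ with
    $\Ext^1(X,\pe T)=0$.
  \item Each sheaf embeds in a sheaf from $\pe T$ with cokernel in
    $\Add T$.
  \item The classes
    \[
      \sQ_T=\{E\in\Hh\mid\Hom(E,T)=0\},\quad
      \sS_T=\{E\in\Hh\mid\Ext^1(E,T)=0\}
    \]
    form a torsion pair $(\sQ_T,\sS_T)$ in $\Hh$ which depends only on
    $\Gen T$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (1) take the universal morphism $T^{(\Hom(T,X))}\to X$; it splits
  if $\Ext^1(X,\pe T)=0$. For (2) take the universal extension by copies
  of $T$. For (3), the torsion class $\Gen T=\pe T$ has the torsionfree
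  class $\{X\mid\Hom(T,X)=0\}$. By Serre duality, this torsion pair
  restricts in $\Hh$ to $(\tau\sQ_T,\tau\sS_T)$.
\end{proof}

Thus $T$ has slope $w$ if and only if $\bp_w\subseteq\sS_T$ and
$\bq_w\subseteq\sQ_T$. As $\sQ_T\cap\sS_T=0$, there is at most one
such $w$.

\section{The slope of a large tilting sheaf}\label{sec:slope}

We first show that morphisms in the direction of increasing slope exist
with few exceptions.

\begin{lemma}\label{lem:estimate}
  Let $E,F\in\Hh$ be indecomposable with $\mu(E)<\mu(F)$ and
  $\Hom(E,F)=0$. Then $E$ and $F$ are exceptional, and
  \[
    0<c\,\Delta(E,F)\leq2\bar p^{\,2}\min(\dim_k\End E,\ \dim_k\End F).
  \]
\end{lemma}

\begin{proof}
  We have $\Delta(E,F)>0$, and $\Hom(E,-)$ is exact on the tube of $F$.
  If $F$ were not exceptional, all simple objects of this tube would be
  composition factors of $F$. Then $\LF E-$ would vanish on the tube,
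  contrary to \eqref{eq:RR}. The argument for $E$ is dual.

  Consider the symmetric form
  \[
    (X,Y)=\LF XY+\LF YX=\LF XY-\LF{\tau^{-1}X}{Y}.
  \]
  It is positive semidefinite. Indeed, $K_0(\Hh)\otimes\QQ$ is spanned
  by the simple sheaves and one non-zero vector bundle $N$. We may take
  $N\simeq\tau N$, and then $(N,-)=0$. Simple sheaves at different
  points are orthogonal, and for $y=\sum_{a\in\ZZ/p}n_a[S_a]$ supported
  in one point we have
  $(y,y)=\dim_k\End(S_0)\sum_a(n_a-n_{a+1})^2$.

  Put $e=\dim_k\End E$, $f=\dim_k\End F$ and $m_i=|(\tau^iE,F)|$. The
  Cauchy--Schwarz inequality gives $m_i^2\leq4ef$. Since both
  endomorphism rings are skew fields, $e$ and $f$ divide $m_i$. So
  $m_i=0$ or $m_i\geq\max(e,f)$, and in either case
  $m_i\leq4\min(e,f)$. From $\LF EF=0$ we get
  \[
    \LF{\tau^jE}F=\sum_{i=1}^j(\tau^iE,F)\leq4j\min(e,f).
  \]
  Now sum over $j$ and use \eqref{eq:RR}.
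\end{proof}

\begin{corollary}\label{cor:sequence}
  Let $E_1,E_2,\dots$ be pairwise non-isomorphic indecomposable coherent
  sheaves whose slopes tend to $w\in\widehat\RR$. If $P\in\bp_w$, then
  $\Hom(P,E_n)\neq0$ for some $n$. If $Q\in\bq_w$, then
  $\Hom(E_n,Q)\neq0$ for some $n$.
\end{corollary}

\begin{proof}
  Suppose that the claim fails for $F=P$ or $F=Q$. By the lemma, almost
  all $E_n$ are exceptional, and $|\Delta(E_n,F)|$ is bounded. If $E_n$
  is a vector bundle, then
  \[
    |\Delta(E_n,F)|=\rk E_n\cdot|\deg F-\mu(E_n)\rk F|.
  \]
  For $w=\infty$ this leaves only finitely many vector bundles among the
  $E_n$. For $w<\infty$ the last factor has a non-zero limit, so the
  denominators $\rk E_n$ of the slopes are bounded. In both cases
  $\mu(E_n)=w$ for almost all $n$. But only finitely many exceptional
  sheaves have slope $w$.
\end{proof}

\begin{lemma}\label{lem:long}
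  Let $Y$ be a sheaf without non-zero coherent summands, all of whose
  coherent subsheaves lie in $\add(\bp_w\cup\bt_w)$. If $Y$ has a
  subsheaf in $\bt_w$, then it has such subsheaves of arbitrarily large
  length.
\end{lemma}

\begin{proof}
  Suppose that $E\in\bt_w$ is a subsheaf of maximal length, and let
  $E\subseteq M\subseteq Y$ with $M$ coherent. Decompose $M$ into
  indecomposables. The projection onto some summand $M'$ is non-zero on
  the socle of $E$. Then $M'\in\bt_w$, and $E\to M'$ is a monomorphism,
  hence an isomorphism by maximality. So $E$ is a summand of every such
  $M$, and therefore pure in $Y$. By (F2) it is a summand of $Y$, a
  contradiction.
\end{proof}

\begin{proposition}\label{prop:key}
  Let $Y\neq0$ be a sheaf without non-zero coherent summands, and let
  $w\in\widehat\RR$ be the supremum of the slopes of its indecomposable
  coherent subsheaves. Then $\Hom(P,Y)\neq0$ for all $P\in\bp_w$, and
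  $\Ext^1(Q,Y)\neq0$ for all $Q\in\bq_w$.
\end{proposition}

\begin{proof}
  There are pairwise non-isomorphic indecomposable coherent subsheaves
  $E_n\subseteq Y$ with $\mu(E_n)\to w$. This is clear if the supremum
  is not attained. If it is attained, we choose all $E_n$ in $\bt_w$ by
  Lemma~\ref{lem:long}. Corollary~\ref{cor:sequence} now gives the first
  claim.

  Suppose that $\Ext^1(Q,Y)=0$ for some $Q\in\bq_w$; in particular
  $w<\infty$. The additive function $d=\deg-w\rk$ is non-positive on the
  coherent subsheaves of $Y$. By semistability it is at least
  $\varepsilon=\min(1,\mu(Q)-w)>0$ on the non-zero quotients of $Q$.
  Whenever there is a non-zero morphism $Q\to Y/E_n$, we enlarge $E_n$
  by its image, which raises $d$ by at least $\varepsilon$. After
  finitely many such steps we reach a coherent sheaf $M_n$ with
  $E_n\subseteq M_n\subseteq Y$ and $\Hom(Q,Y/M_n)=0$. Then
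  $\Ext^1(Q,M_n)$ embeds in $\Ext^1(Q,Y)=0$, so
  \[
    \Hom(M_n,\tau Q)=0.
  \]
  Since $d(E_n)\leq d(M_n)\leq0$ and $\rk E_n\leq\rk M_n$, we have
  $\mu(E_n)\leq\mu(M_n)$. Hence $M_n$ has an indecomposable summand
  $E_n'$ with $\mu(E_n)\leq\mu(E_n')\leq w$. If the supremum is
  attained, then $d(E_n)=0$ and $E_n'=M_n=E_n$. Otherwise the slopes of
  the $E'_n$ tend to $w$ without reaching it. In both cases infinitely
  many $E_n'$ are pairwise non-isomorphic, which contradicts
  Corollary~\ref{cor:sequence} for $\tau Q$.
\end{proof}

\begin{lemma}\label{lem:split}
  Each tilting sheaf decomposes as $T=U\oplus Y$, where $\Add U=\Add Z$
  for a coherent sheaf $Z$, and $Y$ has no non-zero coherent summand.
\end{lemma}

\begin{proof}
  By Zorn's lemma there is a maximal set of indecomposable coherent
  subsheaves such that the sum of any finitely many of them is direct
  and is a summand of $T$. Its sum $U$ is pure in $T$, being a directed
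  union of summands. By (F3) only finitely many isomorphism classes
  occur, so $T=U\oplus Y$ by (F2). An indecomposable coherent summand of
  $Y$ would enlarge our set.
\end{proof}

\begin{theorem}\label{thm:slope}
  A tilting sheaf is large if and only if it has a slope.
\end{theorem}

\begin{proof}
  Let $T=U\oplus Y$ be large, decomposed as in Lemma~\ref{lem:split}.
  Then $Y\neq0$, and Proposition~\ref{prop:key} yields $w$ with
  $\sQ_T\cap\bp_w=\emptyset=\sS_T\cap\bq_w$. The $\sQ_T$-torsion
  subsheaf of any $P\in\bp_w$ lies in $\add\bp_w$, so it is zero. The
  torsionfree quotient of any $Q\in\bq_w$ lies in $\add\bq_w$, so it is
  zero as well. Thus $\bp_w\subseteq\sS_T$ and $\bq_w\subseteq\sQ_T$.

  Conversely, a non-zero coherent sheaf $T$ of slope $w$ lies in
  $\add\bt_w$. A tube of $\bt_w$ containing no summand of $T$ lies in
  $\pe T$ but not in $\Gen T$, so $T$ is not tilting. As having a slope
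  is invariant under equivalence, the claim follows.
\end{proof}

\section{Tilting sheaves induced by torsion pairs}\label{sec:finite}

In this section we show that tilting sheaves of slope $w$ correspond to
torsion pairs in $\add\bt_w$. We need a combinatorial observation.

\begin{lemma}\label{lem:order}
  Let $I$ be a directed graph in which only finitely many arrows start
  at each vertex. Then $I$ has a well-ordering such that for each $i$
  there are only finitely many $l\leq i$ with an arrow $l\to i$.
\end{lemma}

\begin{proof}
  Choose any well-ordering, and let $b(i)$ be the first vertex from
  which there is a path, possibly trivial, to $i$. The fibres of $b$ are
  countable, and $b(i)$ is at most $b(l)$ whenever $l\to i$. Reorder $I$
  first by the value of $b$, and then within each fibre in order type at
  most $\omega$. If $l\to i$ and $l\leq i$ in the new order, then
  $b(l)=b(i)$. This leaves finitely many possibilities for $l$.
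\end{proof}

\begin{proposition}[Finite type]\label{prop:finite}
  Let $T$ be a tilting sheaf such that $\sS=\sS_T$ contains a tilting
  sheaf $G$. Then $\pe T=\pe\sS$.
\end{proposition}

\begin{proof}
  The class $\pe\sS$ contains $T$ and is closed under direct sums and
  quotients, so it contains $\Gen T=\pe T$. Let conversely $X\in\pe\sS$.

  Since $T\in\pe G$, Lemma~\ref{lem:basic}(1) gives an epimorphism
  $G^{(J)}\to T$ with kernel $K\in\pe G$. By heredity
  $\Ext^1(K,\pe G)=0$, so $K\in\Add G$. By Eilenberg's trick
  $K\oplus G^{(I)}\simeq G^{(I)}$ for a large set $I$. After enlarging
  $J$ we thus have an exact sequence
  \[
    0\longrightarrow G^{(I)}\stackrel{f}{\longrightarrow}G^{(J)}
    \longrightarrow T\longrightarrow0.
  \]
  As $\Ext^1(G,X)=0$, it suffices to show that each
  $h=(h_l)_{l\in I}\colon G^{(I)}\to X$ factors through $f$.

  Choose an embedding $u\colon G\to M$ with $M\in\pe T$ and
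  $M/G\in\Add T$. Since $M^{(I)}\in\pe T$, there is
  $g\colon G^{(J)}\to M^{(I)}$ with $gf=u^{(I)}$. In terms of the
  components $f_{jl}\colon G\to G$ and $g_{ij}\colon G\to M$ this means
  \begin{equation}\label{eq:matrix}
    \sum_{j\in J}g_{ij}f_{jl}=\delta_{il}\,u\qquad(i,l\in I).
  \end{equation}
  Because $G$ is noetherian, each column of $(f_{jl})$ and of $(g_{ij})$
  has only finitely many non-zero entries. Draw an arrow $l\to i$ if
  $g_{ij}\neq0$ and $f_{jl}\neq0$ for some $j$, and well-order $I$ as in
  Lemma~\ref{lem:order}. Then the sets
  \[
    J_i=\{j\in J\mid g_{ij}\neq0,\text{ and }f_{jl}\neq0
    \text{ for some }l\leq i\}
  \]
  are finite. So $M_i=\sum_{j\in J_i}\operatorname{Im}g_{ij}$ is a
  coherent subsheaf of $M$. Put
  \[
    a_{il}=\sum_{j\in J_i}g_{ij}f_{jl}\colon G\to M_i.
  \]
  For $l\leq i$ this sum includes all non-zero terms of
  \eqref{eq:matrix}. Hence the matrix $(a_{il})$ is triangular:
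  $a_{ii}=u$, and $a_{il}=0$ for $l<i$. For fixed $l$ almost all
  $a_{il}$ vanish, since $a_{il}\neq0$ implies $l\to i$.

  In particular $G\subseteq M_i$. The coherent sheaf $M_i/G$ embeds in
  $M/G\in\Add T$, so it lies in $\sS$. Therefore every morphism $G\to X$
  extends to $M_i$. By transfinite recursion we can thus choose
  $\varphi_l\colon M_l\to X$ with
  \[
    \varphi_l\,u=h_l-\sum_{i<l}\varphi_i\,a_{il}.
  \]
  The finite sums $\psi_j=\sum_{i:\,j\in J_i}\varphi_ig_{ij}$ define a
  morphism $\psi\colon G^{(J)}\to X$, and
  $\sum_j\psi_jf_{jl}=\sum_i\varphi_ia_{il}=h_l$ for all $l$. So
  $\psi f=h$.
\end{proof}

\begin{proposition}\label{prop:exist}
  Let $(\sQ,\sS)$ be a torsion pair in $\Hh$ such that $\sS$ contains a
  tilting sheaf $G$. Then $(\sQ,\sS)=(\sQ_T,\sS_T)$ for a tilting
  sheaf $T$.
\end{proposition}

\begin{proof}
  Iterated universal extensions give a chain
  $G=G_0\subseteq G_1\subseteq\cdots$ such that $G_{n+1}/G_n$ is a
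  direct sum of objects from $\sS$, and
  $\Ext^1(S,G_n)\to\Ext^1(S,G_{n+1})$ is zero for all $S\in\sS$. Its
  union $M$ lies in $\pe\sS$. For $T=M\oplus M/G$ we get
  $\Gen T\subseteq\pe\sS\subseteq\pe T$, the second inclusion by (F1).
  If $X\in\pe T$, then $X\in\pe G=\Gen G$ and all morphisms $G\to X$
  extend to $M$, so $X\in\Gen T$. Hence $T$ is tilting with
  $\pe T=\pe\sS$, and $\sS\subseteq\sS_T$. By Serre duality
  $\tau\sQ\subseteq\pe\sS=\pe T$, that is, $\sQ\subseteq\sQ_T$. So the
  two torsion pairs coincide.
\end{proof}

\begin{corollary}\label{cor:bijection}
  Let $w\in\widehat\RR$. Each tilting sheaf $T$ of slope $w$ satisfies
  $\pe T=\pe{\sS_T}$. The assignment $T\mapsto\sS_T\cap\add\bt_w$ is a
  bijection from the equivalence classes of such sheaves to the
  torsionfree classes in $\add\bt_w$.
\end{corollary}

\begin{proof}
  By (F5) and the two propositions, the equivalence classes correspond
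  to the torsion pairs $(\sQ,\sS)$ in $\Hh$ with $\bp_w\subseteq\sS$ and
  $\bq_w\subseteq\sQ$. By semistability such a pair restricts to a
  torsion pair in $\add\bt_w$. Conversely, a torsion pair
  $(\sQ_0,\sS_0)$ in $\add\bt_w$ is the restriction of exactly one such
  pair, namely $(\add(\sQ_0\cup\bq_w),\add(\bp_w\cup\sS_0))$.
\end{proof}

\section{Torsion pairs in a tube}\label{sec:tube}

\emph{In this section $\Uu$ is a tube of rank $p$.} The subobjects of
$[a,b)$ are the $[a,c)$, and its quotients are the $[c,b)$, where
$a\leq c\leq b$. By Serre duality, $\Ext^1([c,d),[a,b))\neq0$ if and
only if $a<c\leq b<d$ after translating $[c,d)$ by a multiple of $p$.

\begin{lemma}\label{lem:tube}
  The Ext-injective objects of a torsionfree class in $\Uu$ form
  $\add B$ for a branch object $B$. Each branch object $B$ arises from
  exactly two torsionfree classes. One of them contains no ray. The
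  other contains the ray of $S$ precisely when $\tau S$ is not a
  composition factor of $B$.
\end{lemma}

\begin{proof}
  A torsionfree class has the form
  $\sS_f=\add\{[a,b)\mid a<b\leq f(a)\}$ for a unique function
  $f\colon\ZZ\to\ZZ\cup\{\infty\}$ with $f(a)\geq a$ and
  $f(a+p)=f(a)+p$. We claim that such an $f$ defines a torsionfree class
  if and only if
  \begin{equation}\label{eq:nested}
    a\leq c\leq f(a)\quad\Longrightarrow\quad f(c)\leq f(a).
  \end{equation}
  For finite $f(a)$ put $X_a=[a,f(a)+1)$. Condition \eqref{eq:nested}
  says that no $X_a$ has a non-zero quotient in $\sS_f$. If $\sS_f$ is a
  torsionfree class, then $X_a$ is torsion, because it is not
  torsionfree while its proper subobjects are. So \eqref{eq:nested}
  holds. Conversely, each indecomposable outside $\sS_f$ contains some
  $X_a$. Hence \eqref{eq:nested} implies
  $\sS_f=\{E\in\Uu\mid\Hom(X_a,E)=0\text{ for all }X_a\}$, which proves
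  the claim. The same description applies to torsionfree classes in a
  wing. Note that $[a,b)\in\sS_f$ is Ext-injective if and only if
  \begin{equation}\label{eq:inj}
    \text{there is no $c$ with }a<c\leq b<f(c).
  \end{equation}

  Assume first that $f$ is finite. By \eqref{eq:nested} the intervals
  $\{a,\dots,f(a)\}$ are nested or disjoint, and they have at most $p$
  elements. So the maximal ones partition $\ZZ$. Let $R$ be the set of
  their left end points; then $f(r)=r'-1$ for $r\in R$. Giving $f$
  therefore amounts to giving $R$ and, in each wing $\Ww_r$, a
  torsionfree class containing the root. Condition \eqref{eq:inj} can be
  tested inside the wings. By (F4), taking Ext-injectives is thus a
  bijection from the finite functions $f$ to the branch objects.

  Let $f^\infty$ arise from a finite $f$ by changing its values on $R$
  to $\infty$. It satisfies \eqref{eq:nested}. Each solution $g$ of
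  \eqref{eq:nested} which takes the value $\infty$ arises in this way
  from a unique $f$. Indeed, $R$ has to be $g^{-1}(\infty)$, condition
  \eqref{eq:nested} gives $g(a)<r'$ for $r<a<r'$, and $f$ is recovered
  by resetting $g(r)$ to $r'-1$. Finally, if $[a,b)$ is Ext-injective in
  $\sS_{f^\infty}$, then no $r\in R$ satisfies $a<r\leq b$, so
  $[a,b)\in\sS_f$. For objects of $\sS_f$, condition \eqref{eq:inj} is
  the same for $f$ and for $f^\infty$. Hence the two classes have the
  same Ext-injectives. The rays in $\sS_{f^\infty}$ are those of the
  $S_r$ with $r\in R$, as required.
\end{proof}

\section{The classification}

\begin{theorem}[Angeleri H\"ugel--Kussin]\label{thm:main}
  Let $\XX$ be a tubular curve.
  \begin{enumerate}
  \item Each large tilting sheaf has a unique slope $w\in\widehat\RR$,
    and each tilting sheaf having a slope is large.
  \item For each $w\in\widehat\RR$ there is, up to equivalence, exactly
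    one torsionfree tilting sheaf $\bL_w$ of slope $w$. It generates
    $\pe{\bp_w}$. For irrational $w$ there is no other tilting sheaf of
    slope $w$.
  \item For $w\in\widehat\QQ$, the equivalence classes of tilting
    sheaves of slope $w$ correspond bijectively to the pairs $(B,V)$ of
    a branch sheaf $B\in\add\bt_w$ and a subset $V\subseteq\XX_w$. The
    pair $(0,\emptyset)$ corresponds to $\bL_w$. The class belonging to
    $(B,V)$ is represented by a sheaf
    \[
      T_{(B,V)}=T_+\oplus B\oplus
      \bigoplus_{x\in V}\ \bigoplus_{S\in\Rr_x(B)}S[\infty],
    \]
    where $T_+$ is torsionfree and $\Ext^1(\Uu_x,T_+)=0$ for all
    $x\in V$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Part (1) is Theorem~\ref{thm:slope}. Let $T$ be tilting of slope $w$,
  and put $\sS=\sS_T$ and $\sS_0=\sS\cap\add\bt_w$. Then $T$ is
  torsionfree if and only if $\sS_0=0$, and this is automatic for
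  irrational $w$. So (2) follows from Corollary~\ref{cor:bijection}.

  Let $w\in\widehat\QQ$. A torsionfree class in $\add\bt_w$ is given by
  a torsionfree class in each tube. Hence Corollary~\ref{cor:bijection}
  and Lemma~\ref{lem:tube} yield the bijection in (3): $B$ is the sum of
  the indecomposable Ext-injectives of $\sS_0$, and $V$ is the set of
  those $x$ for which $\sS_0$ contains a ray of $\Uu_x$. It remains to
  identify the summands of $T$. We use $\pe T=\pe\sS$ and
  Lemma~\ref{lem:basic}(1).

  \emph{Coherent summands.} A coherent sheaf belongs to $\Add T$ if and
  only if it lies in $\sS\cap\pe\sS$, and then it has slope $w$. Since
  $\Ext^1(\bp_w,\bt_w)=0$, we obtain $\Add T\cap\Hh=\add B$.

  \emph{Pr\"ufer summands.} A morphism from $S[\infty]$ to an object of
  $\bt_w$ of length $\ell$ vanishes on $S[n-\ell]$ for all $n>\ell$, so
  it is zero. Thus
  \begin{equation}\label{eq:pruefer}
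    \Hom(S[\infty],\bp_w\cup\bt_w)=0,\quad\text{that is,}\quad
    \Ext^1(\bp_w\cup\bt_w,S[\infty])=0.
  \end{equation}
  In particular $S[\infty]\in\pe\sS$. Moreover, $S[\infty]$ is filtered
  by copies of $S[p]$, where $p$ is the rank of the tube. By (F1) and
  heredity, $S[\infty]\in\Add T$ if and only if the ray of $S$ lies in
  $\sS$. By Lemma~\ref{lem:tube} this means $S\in\Rr_x(B)$ with
  $x\in V$.

  \emph{The remaining summand.} Write $T=U\oplus Y$ as in
  Lemma~\ref{lem:split}, so that $U\in\Add B$. The direct limits of
  objects from $\add(\bp_w\cup\bt_w)$ form a full subcategory of both
  $\Qcoh\XX$ and $\Qcoh\XX_w$, closed under direct sums and summands. It
  contains $Y$ and the Pr\"ufer sheaves. In the locally noetherian
  category $\Qcoh\XX_w$, direct sums of Pr\"ufer sheaves are injective,
  by Baer's criterion and \eqref{eq:pruefer} applied to $\XX_w$ and the
  slope $\infty$. Splitting off a maximal such sum $P$, we get
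  $Y=P\oplus T_+$, where $T_+$ has no Pr\"ufer summand. By the two
  preceding paragraphs $\Add T=\Add T_{(B,V)}$.

  Suppose that $\Hom(\bt_w,T_+)\neq0$. Taking an image, we find a
  subsheaf of $T_+$ in $\bt_w$. By Lemma~\ref{lem:long}, $T_+$ then
  contains some $S[p]$, with $p$ the rank of its tube. Since
  $\Ext^1(S[p],T_+)=0$, the inclusion extends successively to
  $S[2p],S[3p],\dots$, and so to $S[\infty]$. In $\Qcoh\XX_w$ this
  extension is a monomorphism, being non-zero on the socle. It therefore
  splits, a contradiction. So $T_+$ is torsionfree, and $\Ext^1(-,T_+)$
  is exact on $\add\bt_w$. For $x\in V$ this functor vanishes on a ray
  of $\Uu_x$, hence on all simple objects of $\Uu_x$, hence on $\Uu_x$.
\end{proof}

In particular, a tilting sheaf of slope $w\in\widehat\QQ$ is determined
up to equivalence by its torsion part, and the parametrization by pairs
$(B,V)$ agrees with the one in \cite{AK1}.

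\begin{thebibliography}{99}

\bibitem{AK1} L.~Angeleri H\"ugel and D.~Kussin, \emph{Large tilting
    sheaves over weighted noncommutative regular projective curves},
  Doc. Math. \textbf{22} (2017), 67--134; arXiv:1508.03833.

\bibitem{AK2} L.~Angeleri H\"ugel and D.~Kussin, \emph{Tilting and
    cotilting modules over concealed canonical algebras}, Math. Z.
  \textbf{285} (2017), 821--850.

\bibitem{AS} L.~Angeleri H\"ugel and J.~S\'anchez, \emph{Tilting modules
    over tame hereditary algebras}, J. Reine Angew. Math. \textbf{682}
  (2013), 1--48.

\bibitem{BBM} K.~Baur, A.~B. Buan and R.~J. Marsh, \emph{Torsion pairs
    and rigid objects in tubes}, Algebr. Represent. Theory \textbf{17}
  (2014), 565--591.

\bibitem{BET} S.~Bazzoni, P.~C. Eklof and J.~Trlifaj, \emph{Tilting
    cotorsion pairs}, Bull. London Math. Soc. \textbf{37} (2005),
  683--696.

\bibitem{BH} S.~Bazzoni and D.~Herbera, \emph{One dimensional tilting
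    modules are of finite type}, Algebr. Represent. Theory \textbf{11}
  (2008), 43--61.

\bibitem{CB} W.~Crawley-Boevey, \emph{Locally finitely presented
    additive categories}, Comm. Algebra \textbf{22} (1994), 1641--1674.

\bibitem{ET} P.~C. Eklof and J.~Trlifaj, \emph{How to make Ext vanish},
  Bull. London Math. Soc. \textbf{33} (2001), 41--51.

\bibitem{EH} P.~Erd\H{o}s and A.~Hajnal, \emph{On chromatic number of
    graphs and set-systems}, Acta Math. Acad. Sci. Hungar. \textbf{17}
  (1966), 61--99.

\bibitem{Gr} P.~Griffith, \emph{A solution to the splitting mixed group
    problem of Baer}, Trans. Amer. Math. Soc. \textbf{139} (1969),
  261--269.

\bibitem{HR} D.~Happel and C.~M. Ringel, \emph{Tilted algebras}, Trans.
  Amer. Math. Soc. \textbf{274} (1982), 399--443.

\bibitem{HP} R.~Harland and M.~Prest, \emph{Modules with irrational
    slope over tubular algebras}, Proc. London Math. Soc. \textbf{110}
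  (2015), 695--720.

\bibitem{HT} S.~Huang and D.~Tamari, \emph{Problems of associativity: a
    simple proof for the lattice property of systems ordered by a
    semi-associative law}, J. Combin. Theory Ser. A \textbf{13} (1972),
  7--13.

\bibitem{Kr} H.~Krause, \emph{Auslander--Reiten triangles and a theorem
    of Zimmermann}, Bull. London Math. Soc. \textbf{37} (2005),
  361--372.

\bibitem{Ku1} D.~Kussin, \emph{Noncommutative curves of genus zero:
    related to finite dimensional algebras}, Mem. Amer. Math. Soc.
  \textbf{201} (2009), no.~942.

\bibitem{Ku2} D.~Kussin, \emph{Weighted noncommutative regular
    projective curves}, J. Noncommut. Geom. \textbf{10} (2016),
  1465--1540.

\bibitem{KL} D.~Kussin and R.~Laking, \emph{Cotilting sheaves over
    weighted noncommutative regular projective curves}, Doc. Math.
  \textbf{25} (2020), 1029--1077.

\bibitem{LP} H.~Lenzing and J.~A. de la Pe\~na,
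  \emph{Concealed-canonical algebras and separating tubular families},
  Proc. London Math. Soc. \textbf{78} (1999), 513--540.

\bibitem{RR} I.~Reiten and C.~M. Ringel, \emph{Infinite dimensional
    representations of canonical algebras}, Canad. J. Math. \textbf{58}
  (2006), 180--224.

\bibitem{SaS} M.~Saor\'{\i}n and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{On
    exact categories and applications to triangulated adjoints and model
    structures}, Adv. Math. \textbf{228} (2011), 968--1007.

\bibitem{SS} J.~\v{S}aroch and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{The
    countable telescope conjecture for module categories}, Adv. Math.
  \textbf{219} (2008), 1002--1036.

\bibitem{Sm} S.~O. Smal\o, \emph{Torsion theories and tilting modules},
  Bull. London Math. Soc. \textbf{16} (1984), 518--522.

\bibitem{Sun} C.~Sun, \emph{Bounded t-structures on the bounded derived
    category of coherent sheaves over a weighted projective line},
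  arXiv:1708.05274.

\end{thebibliography}

\end{document}
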